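\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[The inequalities of Hu and Harg\'e for product measures]
{The covariance inequalities of Hu and Harg\'e for product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnefont, Hillion and Saumard extended the Gaussian covariance inequalities of
Hu and Harg\'e to all measures on the line, and asked about product measures. We
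prove that in dimension $d\geq3$ Harg\'e's inequality holds only for Gaussian
products. For $d\geq2$, Hu's inequality characterizes the Gaussian among products
having all exponential moments. This assumption is needed: we prove Hu's
inequality, in every dimension, for a gamma law times a Gaussian measure and for
a class of products which includes the Student laws.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=\mu_1\otimes\dots\otimes\mu_d$ be a product probability measure on
$\R^d$ whose marginals have finite, non-zero variances. For $f,g\in L^2(\mu)$, set
\[
\Cov_\mu(f,g)=\int fg\,d\mu-\int f\,d\mu\int g\,d\mu ,
\]
and call $f$ \emph{centered} if $\Cov_\mu(f,x_i)=0$ for all $i$. We study three
properties that $\mu$ may have. In each of them, $f$ and $g$ range over
$L^2(\mu)$.
\begin{itemize}
\item[(Hu)] For all convex $f$ and $g$,
\[
\Cov_\mu(f,g)\geq\sum_{i=1}^d\frac{\Cov_\mu(f,x_i)\Cov_\mu(g,x_i)}{\Var(\mu_i)}.
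\]
\item[(Ha)] For all centered log-concave $f$ and convex $g$, $\Cov_\mu(f,g)\leq0$.
\item[(NT)] For all centered log-concave $f$ and $g$, $\Cov_\mu(f,g)\geq0$.
\end{itemize}
Our starting point is the following.

\begin{theo}\label{thm:known}\leavevmode
\begin{enumerate}
\item \cite{Hu,Har04,NT} Gaussian measures satisfy {\rm(Hu)}, {\rm(Ha)} and
{\rm(NT)}.
\item \cite[Theorem 1.2]{BHS} If $d=1$, every $\mu$ satisfies {\rm(Hu)} and
{\rm(Ha)}.
\end{enumerate}
\end{theo}

The three Gaussian inequalities are due respectively to Hu, to Harg\'e, and to
Nakamura and Tsuji. The last one extends Royen's correlation inequality
\cite{Roy} from even to centered functions. It has been strengthened by Courtade
\cite[Corollary 2]{Cou}, and a quantitative form of Hu's inequality for even
functions is given in \cite{DNS}. These results all concern Gaussian measures.

Point (2) is due to Bonnefont, Hillion and Saumard; the case $g=x^2$ of (Hu) also
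appears in \cite{BS}. The contrast between the two points led the authors of
\cite{BHS} to ask what happens for general product measures. Their results in
higher dimension change the hypotheses on the functions. They impose a sign on
each entry of the Hessians, or unconditionality, or, for the Gaussian mixtures of
\cite{ENT}, evenness. Here we keep the original hypotheses and ask which measures
are possible. For Harg\'e's inequality the answer requires no regularity,
symmetry or tail assumption.

\begin{theo}\label{thm:Ha}
Let $d\geq3$. The following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies {\rm(Ha)};
\item $\mu$ satisfies {\rm(NT)};
\item $\mu$ is Gaussian.
\end{enumerate}
The equivalence also holds for $d=2$, except possibly when one marginal has
bounded support and the other has no exponential moment.
\end{theo}

We say that a variable $X$, or its law, has \emph{an exponential moment} if
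$\E e^{b|X|}<\infty$ for some $b>0$, and \emph{all exponential moments} if this
holds for every $b>0$. Theorem \ref{thm:Ha} thus covers, for all $d\geq2$, the
log-concave products and the products with identical marginals. Its proof relies
on a rigidity result for Hu's inequality.

\begin{theo}\label{thm:Hu}
Let $d\geq2$. Assume that $\mu$ satisfies {\rm(Hu)} and that each marginal has an
exponential moment. Then every marginal having all exponential moments is
Gaussian. In particular, a product of measures having all exponential moments
satisfies {\rm(Hu)} if and only if it is Gaussian.
\end{theo}

In the last sentence, ``all exponential moments'' cannot be replaced by ``an
exponential moment'', in any dimension.

\begin{theo}\label{thm:gamma}
Property {\rm(Hu)} holds, whatever the shape parameters, for
\begin{enumerate}
\item the product of a gamma law and the standard Gaussian measure on $\R^{d-1}$;
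\item the product of two gamma laws.
\end{enumerate}
\end{theo}

With heavier tails, any number of marginals may be non-Gaussian. Consider a law
of mean $m$ whose density $\rho$ is positive and continuous on an open interval
$I$ and vanishes elsewhere. Its \emph{Stein kernel} is
\[
\tau(x)=\frac1{\rho(x)}\int_x^\infty(y-m)\rho(y)\,dy\quad(x\in I),
\qquad \tau(x)=0\quad(x\notin I).
\]

\begin{theo}\label{thm:stein}
Assume that each $\mu_i$ has a Stein kernel $\tau_i$ such that $\sqrt{\tau_i}$ is
convex on $\R$. Then $\mu$ satisfies {\rm(Hu)}.
\end{theo}

This applies to all products of Gaussian, Student and inverse gamma laws of
finite variance. We know of no earlier non-Gaussian product satisfying (Hu) in
dimension $d\geq2$. We do not obtain a full description of the products
satisfying (Hu); see Section \ref{sec:examples}.

\medskip
\textbf{Notations and hypotheses:} Convex functions are finite on $\R^d$.
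Log-concave functions are non-negative and may vanish. We denote by $\Pi$ the
orthogonal projection of $L^2(\mu)$ onto the affine functions, and set
\[
f^\perp=f-\Pi f,\qquad R(f,g)=\int f^\perp g^\perp d\mu .
\]
Then (Hu) says that $R(f,g)\geq0$ for convex $f$ and $g$. For a real random
variable $X$, we write $\beta(X)=\sup\{b\geq0:\E e^{bX}<\infty\}$. The usual order
on symmetric matrices is denoted by $\preceq$.

\medskip
\textbf{Outline.} Section \ref{sec:lin} relates the three properties. Theorems
\ref{thm:Hu} and \ref{thm:Ha} are proved in Sections \ref{sec:Hu} and
\ref{sec:Ha}, using convex weights which send one coordinate to infinity while
tilting another. Theorem \ref{thm:gamma} is proved in Section \ref{sec:gamma} by
a maximum principle, and Theorem \ref{thm:stein} in Section \ref{sec:stein} by
semi-group interpolation. Section \ref{sec:examples} contains examples and the
remaining questions.

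\section{A linearization argument}\label{sec:lin}

The three properties pass to sub-products and are invariant under invertible
affine changes of each coordinate. In Sections \ref{sec:lin}--\ref{sec:Ha} we
therefore assume that the marginals have mean $0$ and variance $1$. Then (Hu) reads
\begin{equation}\label{eq:Hu}
\E[fg]\geq\E f\,\E g+\sum_i\E[X_if]\,\E[X_ig].
\end{equation}
A convex function is an increasing limit of Lipschitz convex functions, so it
suffices to prove \eqref{eq:Hu} for the latter. Once known, \eqref{eq:Hu} extends
to Lipschitz convex $f$ and convex $g\geq0$ with $(1+|x|)g\in L^1(\mu)$.
Similarly, (Ha) gives $\E[fg]\leq\E f\,\E g$ for every integrable convex $g\geq0$.

We shall use twice a standard consequence of Brouwer's theorem. Suppose that
continuous maps into $\R^k$ converge, uniformly near $\theta_0\in\R^k$, to a
$\mathcal C^1$ map which vanishes at $\theta_0$ and has an invertible differential
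there. Then they eventually have zeros, which can be chosen to converge to
$\theta_0$.

The next lemma is the limiting argument of \cite{Har04}, for a general measure.

\begin{lem}\label{lem:lin}
{\rm(NT)} implies {\rm(Ha)}, and {\rm(Ha)} implies {\rm(Hu)}.
\end{lem}

\begin{proof}
Let $g\in L^2(\mu)$ be convex. For $t>0$, the function
$G_{t,\theta}=(1+t(\theta\cdot x-g^\perp))_+$ is log-concave. As $t\to0$,
\[
(G_{t,\theta}-1)/t=\max(-1/t,\ \theta\cdot x-g^\perp)\longrightarrow
\theta\cdot x-g^\perp
\]
in $L^2(\mu)$, uniformly for $|\theta|\leq1$. Hence
$t^{-1}\E[XG_{t,\theta}]\to\theta$ uniformly, and there are $\theta_t\to0$ for
which $G_t=G_{t,\theta_t}$ is centered. For every $f\in L^2(\mu)$ we get
$t^{-1}\Cov_\mu(f,G_t)\to-R(f,g)$. Taking $f$ convex gives the second implication.
Taking $f$ centered and log-concave gives the first, since then
$R(f,g)=\Cov_\mu(f,g)$.
\end{proof}

\section{A tilting approach to Hu's inequality}\label{sec:Hu}

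In this section and the next, $X$ and $Z$ are independent real variables of mean
$0$ and variance $1$.

\subsection{Convex weights escaping to infinity}
The following construction needs no regularity of the tail of $Z$.

\begin{lem}\label{lem:escape}
Assume that $Z$ is unbounded above, that $\beta(Z)>0$ and that $0\leq b<\beta(X)$.
There are numbers $T_n\to\infty$ and convex functions $g_n\geq0$ on $\R^2$, with
$(1+|X|+|Z|)g_n(X,Z)$ integrable, such that for every Lipschitz $\Phi$,
\[
\E[\Phi(X,Z/T_n)\,g_n(X,Z)]\longrightarrow\E[\Phi(X,1)e^{bX}].
\]
\end{lem}

\begin{proof}
Suppose first that $\beta(Z)=\infty$. Let $M(\lambda)$ be the mean of $Z$ under
the normalized weight $e^{\lambda Z}$. Its variance is $M'(\lambda)$, and
$M(\lambda)\to\infty$ as $\lambda\to\infty$. Since
$\int_1^\infty M'/M^2<\infty$, we have $M'/M^2\to0$ along a sequence
$\lambda_n\to\infty$. It suffices to take $T_n=M(\lambda_n)$ and
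$g_n=e^{bx+\lambda_nz}/\E e^{\lambda_nZ}$.

Suppose now that $\beta=\beta(Z)<\infty$. For $0<\eta<\min(1,\beta)/2$, set
\[
\lambda=\beta-\eta,\qquad\eta_\pm=\eta\pm\eta^2,\qquad\delta=\eta_+/\lambda,
\qquad G(T)=\E(e^{\lambda Z}-e^{\lambda T})_+ .
\]
We take $\eta$ so small that $b(1+\delta)<\beta(X)$. The continuous function
$e^{\eta_+T}G(T)$ tends to $0$ at $-\infty$. It is unbounded, since otherwise
$\PP(Z>T+1)=O(e^{-(\beta+\eta^2)T})$, against the definition of $\beta$. Hence
there are arbitrarily large $T$ with
\begin{equation}\label{eq:record}
G(T-s)\leq e^{\eta_+s}G(T)\qquad\text{for all }s\geq0 .
\end{equation}
For such a $T$, let $g(x,z)=(e^{bx+\lambda z}-e^{\lambda T})_+/G(T)$. Then
$\E g(x,Z)=w(e^{bx})$, where
\[
w(u)=\frac{\E(ue^{\lambda Z}-e^{\lambda T})_+}{G(T)}
=u\,\frac{G(T-\lambda^{-1}\log u)}{G(T)} .
\]
By \eqref{eq:record} and the monotonicity of $G$, we have
$u\leq w(u)\leq u^{1+\delta}$ for $u\geq1$ and $w(u)\leq u$ for $u\leq1$. The
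function $w$ is convex, with $w(1)=1$ and slope at most $1+\delta$ at $1$. So
$w(u)\geq u-\delta$ for $u\leq1$. By dominated convergence,
\begin{equation}\label{eq:marg}
\E\big[(1+|X|)\,|w(e^{bX})-e^{bX}|\big]\to0\qquad\text{as }\eta\to0,
\end{equation}
uniformly over the $T$ satisfying \eqref{eq:record}.

Put $T'=(1+4\eta)T$. On $\{g>0\}$ we have
\[
|Z/T-1|\leq4\eta+\frac{bX_+}{\lambda T}+\frac{(Z-T')_+}T .
\]
Using $u_+\leq e^{\eta_-u}/\eta_-$ and $G(T)\geq e^{-\eta_+T}G(0)$, we obtain
\[
\E[(Z-T')_+\,g]\leq
\frac{\E e^{bX}\,\E e^{(\beta-\eta^2)Z}}{\eta_-G(0)}\,e^{\eta_+T-\eta_-T'}.
\]
This tends to $0$ as $T\to\infty$, because $\eta_-(1+4\eta)>\eta_+$. Thus
$\E[|Z/T-1|g]\leq4\eta\,\E g+o(1)$ as $T\to\infty$ along \eqref{eq:record}. Take
$\eta_n\to0$ and then $T_n$ large enough. Together with \eqref{eq:marg}, this
proves the lemma.
\end{proof}

\subsection{A necessary condition in dimension one}
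For $0\leq b<\beta(X)$, write $\E_b[\,\cdot\,]=\E[\,\cdot\,e^{bX}]/\E e^{bX}$ and
$m(b)=\E_bX$.

\begin{prop}\label{prop:Hu}
Assume that the law of $(X,Z)$ satisfies {\rm(Hu)}, that $Z$ is unbounded and has
an exponential moment, and that $X$ has all exponential moments. Then $X$ is
Gaussian.
\end{prop}

\begin{proof}
After changes of sign, $Z$ is unbounded above and $\E X^3\geq0$. Let $\phi$ be a
Lipschitz convex function, differentiable at $X$ almost surely. Let $b\geq0$ and
$c\in\R$. We apply \eqref{eq:Hu} to $f_n(x,z)=\phi(x-cz/T_n)$ and to $g_n$ from
Lemma \ref{lem:escape}. By dominated convergence,
\[
T_n\E[Zf_n]=\E\big[ZT_n\big(\phi(X-cZ/T_n)-\phi(X)\big)\big]\to-c\,\E\phi'(X).
\]
Also $\E[Zg_n]/T_n\to\E e^{bX}$. Passing to the limit, we get
\begin{equation}\label{eq:key}
\E_b\,\phi(X-c)\geq\E\phi(X)+m(b)\,\E[X\phi(X)]-c\,\E\phi'(X).
\end{equation}

By approximation, \eqref{eq:key} holds for $\phi(x)=x^2$. With $c=m(b)$ it gives
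$m'(b)\geq1+m(b)\E X^3\geq1$. Hence $m(b)\geq b$ for $b\geq0$. In particular, $m$
is an increasing bijection of $[0,\infty)$ and $X$ is unbounded above.

To prove the reverse inequality, take $s\in\R$ with $\PP(X=s)=0$ and set
\[
r=\E[X(X-s)_+]/\PP(X>s).
\]
With $\phi(x)=(x-s)_+$ and $c=r\,m(b)$, inequality \eqref{eq:key} becomes
\begin{equation}\label{eq:hinge}
\E_b\big(X-s-r\,m(b)\big)_+\geq\E(X-s)_+>0\qquad\text{for all }b\geq0 .
\end{equation}
Suppose that $r>1$. Fix $q\in(1,r)$ and define $b_k$ by $m(b_k)=q^k$. Since
$b_k\to\infty$, we have $b_{k+1}-b_k\geq k^{-2}$ for infinitely many $k$. For these,
\[
\E_{b_k}e^{X/k^2}=\exp\int_{b_k}^{b_k+k^{-2}}m(b)\,db\leq e^{q^{k+1}/k^2}.
\]
Since $u_+\leq k^2e^{u/k^2}$, it follows that
\[
\E_{b_k}(X-s-rq^k)_+\leq k^2\exp\Big(-\frac{(r-q)q^k+s}{k^2}\Big)\to0,
\]
which contradicts \eqref{eq:hinge}.

So $\E[X(X-s)_+]\leq\PP(X>s)$ for almost every $s$. Multiplying by $b^2e^{bs}$ and
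integrating over $\R$ gives $m(b)\leq b$ for $b>0$. Thus
$\E e^{bX}=e^{b^2/2}$ for $b\geq0$, and for all complex $b$ by analyticity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Hu}}
It remains to treat bounded marginals.

\begin{lem}\label{lem:bounded}
If $X$ and $Z$ are both bounded, their joint law does not satisfy {\rm(Hu)}.
\end{lem}

\begin{proof}
Let $[-a_1,b_1]\times[-a_2,b_2]$ be the convex hull of the support. By symmetry,
assume that $b_1^2\geq a_1b_1\geq a_2b_2$. Take
\[
f=(x+z-b_1-b_2+\delta)_+,\qquad g=(x-z-b_1-a_2+\delta)_+ .
\]
For small $\delta>0$ they have positive means and $fg=0$ almost surely. Dividing
\eqref{eq:Hu} by $\E f\,\E g$ and letting $\delta\to0$ would give
$0\geq1+b_1^2-a_2b_2\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hu}]
Let $X$ be a coordinate with all exponential moments and $Z$ another coordinate.
If $Z$ were bounded, $X$ would be unbounded by Lemma \ref{lem:bounded}. Then
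Proposition \ref{prop:Hu}, with the roles exchanged, would make $Z$ Gaussian, which
is absurd. So $Z$ is unbounded, and Proposition \ref{prop:Hu} shows that $X$ is
Gaussian.
\end{proof}

\section{The log-concave case}\label{sec:Ha}

We now show that (Ha) itself forces the exponential moments required by Theorem
\ref{thm:Hu}. If one of them is infinite, we construct centered log-concave
functions which grow exponentially along a slightly tilted strip.

\subsection{A centered function with non-zero mean slope}

\begin{lem}\label{lem:F}
Assume that $\beta(X)<\infty$. There is a positive log-concave function
$F\in\mathcal C^1(\R)$ such that $F$ and $F'$ decay exponentially at $\pm\infty$ and
\[
\E F(X)=1,\qquad\E[XF(X)]=0,\qquad\kappa:=\E F'(X)>0 .
\]
\end{lem}

\begin{proof}
Take $a>\beta(X)$ and $M>0$. Let $\phi$ equal $e^{ax}$ for $x\leq M$, and continue
it by its tangent. Since $0<\phi'\leq a\phi$,
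\[
\E[X\phi(X)]-\E\phi'(X)\geq\E[(X-a)\phi(X)]\to+\infty\qquad\text{as }M\to\infty.
\]
Fix $M$ such that $\theta_0:=\E[X\phi(X)]>\E\phi'(X)>0$. If $X'$ is an independent
copy of $X$,
\[
\theta_0=\tfrac12\E\big[(X-X')(\phi(X)-\phi(X'))\big]<\sup\phi' ,
\]
the inequality being strict because $\PP(X<0<X')>0$. So for $\theta$ near
$\theta_0$, the function $\phi(x)-\theta x$ grows linearly at both ends.

Let $F_{t,\theta}=e^{-t(\phi(x)-\theta x)}$. As $t\downarrow0$, we have
$t^{-1}\E[XF_{t,\theta}(X)]\to\theta-\theta_0$. The intermediate value theorem gives
$\theta_t\to\theta_0$ with $\E[XF_{t,\theta_t}(X)]=0$. Moreover,
$t^{-1}\E F'_{t,\theta_t}(X)\to\theta_0-\E\phi'(X)>0$. Take $t$ small and normalize.
\end{proof}

\subsection{A gain of exponential moments}

\begin{prop}\label{prop:Ha}
Assume that the law of $(X,Z)$ satisfies {\rm(Ha)} and that $Z$ is unbounded. Then
$X$ has an exponential moment. If $Z$ has an exponential moment, then $X$ has all
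exponential moments.
\end{prop}

\begin{proof}
We may assume that $Z$ is unbounded above. As $X$ may be replaced by $-X$, it
suffices to consider its right tail. We suppose that $\beta(X)<\infty$, and show
that $\beta(X)>0$ and $\beta(Z)=0$.

\emph{Step 1: centering.} Let $F$ and $\kappa$ be given by Lemma \ref{lem:F}, and set
$F_s(x)=F(x)e^{sx}$. Fix $L>4$. For $\eps>0$ and $(s,t)$ near $(0,\kappa)$, the
function
\[
f_{\eps,s,t}(x,z)=F_s(x-\eps z)\,e^{t\eps z}\,\one_{\{|\eps z|\leq L\}}
\]
is bounded and log-concave. It differs from $F_s(x)$ by at most $C_L|\eps z|$. Since
$\E Z=0$ and $\E Z^2=1$, dominated convergence shows that, as $\eps\to0$,
\[
\big(\E[Xf_{\eps,s,t}],\ \eps^{-1}\E[Zf_{\eps,s,t}]\big)\longrightarrow
\big(\E[XF_s(X)],\ t\,\E F_s(X)-\E F_s'(X)\big)
\]
uniformly near $(0,\kappa)$. The limit vanishes at $(0,\kappa)$, where its Jacobian
determinant is $\E[X^2F(X)]>0$. Hence $f_{\eps,s,t}$ is centered for suitable
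$(s,t)\to(0,\kappa)$, and its mean then tends to $1$.

If $1\leq x\leq L-1$ and $|x-\eps z|\leq1$, then $0\leq\eps z\leq L$. For small
$\eps$ we have $|s|\leq1$ and $t\geq\kappa/2$, so that
$f_{\eps,s,t}(x,z)\geq c_0e^{\kappa x/2}$ at such points, with $c_0>0$ independent of
$L$. Thus (Ha) gives, for $0<\eps\leq\eps_0(L)$ and every integrable convex $g\geq0$,
\begin{equation}\label{eq:strip}
\E\big[e^{\kappa X/2}\,\one_{\{1\leq X\leq L-1,\ |X-\eps Z|\leq1\}}\,g\big]
\leq C\,\E g ,
\end{equation}
where $C=2/c_0$.

\emph{Step 2: averaging over the slope.} Let $T\geq2L/\eps_0(L)$. Apply
\eqref{eq:strip} with $\eps=c/T$, and integrate over $c\in(0,2L]$ against
$(1+c)^{-2}dc$. When $1\leq x\leq L-1$ and $T/2\leq z\leq4T$, the set of $c$ with
$|x-cz/T|\leq1$ is a subinterval of $[0,2x+2]$ of length at least $1/2$. Therefore
\begin{equation}\label{eq:box}
\E\big[e^{\kappa X/4}\,\one_{\{1\leq X\leq L-1,\ T/2\leq Z\leq4T\}}\,g\big]
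\leq C'\,\E g ,
\end{equation}
with $C'$ independent of $L$, $T$ and $g$.

\emph{Step 3: choice of $g$.} The function $H(T)=\E(Z-T)_+$ is positive, and is
$o(1/T)$ because $Z\in L^2$. So $H(2T)\leq H(T)/2$ for arbitrarily large $T$. For
these,
\[
\E[(Z-T)\one_{\{Z>4T\}}]\leq\tfrac32H(2T)\leq\tfrac34H(T).
\]
With $g=(z-T)_+$, inequality \eqref{eq:box} gives
$\E[e^{\kappa X/4}\one_{\{1\leq X\leq L-1\}}]\leq4C'$. Letting $L\to\infty$, we find
that $\beta(X)\geq\kappa/4>0$.

Finally, suppose that $\beta(Z)>0$. Choose $b\geq0$ with $b<\beta(X)<b+\kappa/4$, and
use in \eqref{eq:box} the pairs $(T_n,g_n)$ of Lemma \ref{lem:escape}. The factor in
front of $g_n$ is bounded below by $\Phi(X,Z/T_n)$, for a Lipschitz $\Phi\geq0$ equal
to $e^{\kappa x/4}$ on $[2,L-2]\times\{1\}$. Hence
\[
\E\big[e^{(b+\kappa/4)X}\one_{\{2\leq X\leq L-2\}}\big]\leq C'\,\E e^{bX}
\]
for every $L$. This contradicts $b+\kappa/4>\beta(X)$.
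\end{proof}

\subsection{Proof of Theorem \ref{thm:Ha}}
By Theorem \ref{thm:known}(1) and Lemma \ref{lem:lin}, we only have to show that (Ha)
forces $\mu$ to be Gaussian, and we may use (Hu).

Let $d=2$. If both marginals are unbounded, Proposition \ref{prop:Ha} shows first that
both have an exponential moment, and then that both have all of them. They are Gaussian
by Theorem \ref{thm:Hu}. If one marginal is bounded and the other has an exponential
moment, Theorem \ref{thm:Hu} makes the bounded one Gaussian, so this case does not
occur.

Let $d\geq3$. Some two marginals are both bounded or both unbounded, so they are
Gaussian by the case $d=2$. A pair containing a Gaussian marginal is never
exceptional. Hence all the other marginals are Gaussian too. \qed

\section{A maximum principle for gamma marginals}\label{sec:gamma}

The measures of Theorem \ref{thm:gamma} have two blocks. The first is a gamma law, and
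the second is a gamma law or a Gaussian measure on $\R^{d-1}$. We let each block
concentrate, in the spirit of Eldan's stochastic localization \cite{Eld}, using
Poisson observations for the gamma law. We shall only need that, at each stage,
\emph{at least one} of the two blocks can be concentrated without increasing $R(f,g)$
on average.

\subsection{Two operators on the parameters}
By approximation, we assume that the convex functions $f$ and $g$ are smooth and
$1$-Lipschitz, with bounded, positive definite Hessians.

We embed a gamma block of shape $\alpha_0$ in the family of densities
$t^\alpha x^{\alpha-1}e^{-tx}/\Gamma(\alpha)$, where $\alpha\in\alpha_0+\mathbb N$ and
$t>0$. We embed a Gaussian block in the family $\mathcal N(y,t^{-1}I)$. On functions
of these parameters, define respectively
\[
\G u=t\,\partial_tu+\alpha\big(u(\alpha+1,t)-u(\alpha,t)\big),\qquad
\G u=t\,\partial_tu+\frac1{2t}\Delta_yu .
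\]
Both operators annihilate the densities, and so the expectation of any fixed function
of polynomial growth. Let $\G_1$ and $\G_2$ be the operators of the two blocks. We
regard $R=R(f,g)$ as a function of all the parameters.

\begin{prop}\label{prop:alt}
At every value of the parameters, at least one of the numbers $D_1=-\G_1R$ and
$D_2=-\G_2R$ is non-negative.
\end{prop}

We first compute $D_1$ and $D_2$ at a given point. The operators commute with
dilations of each block and with translations of the Gaussian block, so we may assume
that $t_1=t_2=1$ and $y=0$. Let $X$ have the corresponding law and let
$v_j=\Var X_j$. Thus $v_j$ is the shape $\alpha_j$ for a gamma coordinate, and $1$ for
a Gaussian one. Set
\[
A_{ij}=\E[X_iX_jf^\perp],\qquad B_{ij}=\E[X_iX_jg^\perp].
\]

Subtracting fixed affine functions from $f$ and $g$ changes $R$ for no value of the
parameters. So assume that $f=f^\perp$ and $g=g^\perp$ at the given point. Write
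$R=\E[fg]-\pi$, where $\pi=\E[\Pi f\,\Pi g]$. Then $D_i=\G_i\pi$. The function $\pi$
is a bilinear form, with smooth coefficients, in $(\E f,\E[Xf])$ and $(\E g,\E[Xg])$.
Both vectors vanish at the given point, and hence so do $\pi$ and its first
derivatives.

Raising a shape $\alpha_i$ by one multiplies the measure by $x_i/\alpha_i$. The mean
of $f$ stays zero, its covariance with $x_j$ becomes $A_{ij}/\alpha_i$, and the
variance of $x_j$ becomes $v_j+\delta_{ij}$. For a Gaussian block,
$\frac12\Delta_y\pi=\sum_{i\geq2}\E[\Pi(x_if)\,\Pi(x_ig)]$. Consequently
\begin{equation}\label{eq:D}
D_i=\frac1{\alpha_i}\sum_j\frac{A_{ij}B_{ij}}{v_j+\delta_{ij}}
\quad\text{(gamma block)},\qquad
D_2=\sum_{i\geq2}\sum_j\frac{A_{ij}B_{ij}}{v_j}\quad\text{(Gaussian block)}.
\end{equation}

\subsection{Two integral identities}
We write $\ba=\alpha+1$. In the situation of Theorem \ref{thm:gamma}(1), denote the
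variables by $(x,z)\in\R\times\R^{d-1}$ and the shape by $\alpha$, and put
\[
A=\begin{pmatrix}\alpha\ba\,a&\alpha p^T\\ \alpha p&A'\end{pmatrix},\qquad
B=\begin{pmatrix}\alpha\ba\,b&\alpha q^T\\ \alpha q&B'\end{pmatrix}.
\]

\begin{lem}\label{lem:fields}\leavevmode
\begin{enumerate}
\item For a gamma and a Gaussian block, let $c=(c_1,c')\in\R\times\R^{d-1}$,
$\omega\in\R^{d-1}$ and
$\xi=\big(x(c_1+\omega\cdot z),\ c'-(x-\alpha)\omega\big)$. Then
\[
\E[\Hess f(\xi,\xi)]=c^TAc-2\alpha c_1\,p\cdot\omega
+\alpha\,\omega^T(A'+\ba aI)\omega .
\]
\item For two gamma blocks, let $c\in\R^2$, $\omega\in\R$ and
\[
\xi=\big(x_1(c_1+\omega(x_2-\alpha_2)),\ x_2(c_2-\omega(x_1-\alpha_1))\big).
\]
Then
\[
\E[\Hess f(\xi,\xi)]=c^TAc+2\omega(c_2-c_1)A_{12}
+\omega^2(\alpha_2A_{11}+\alpha_1A_{22}-2A_{12}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each derivative in a gamma variable $x_i$ comes with a factor $x_i$. We can therefore
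integrate by parts, using $\E[X_i\partial_ih]=\E[(X_i-\alpha_i)h]$ and the usual
Gaussian formula. Both sides are then integrals of $f$ against polynomials. By
uniqueness of the Laplace transform, it suffices to check the identities for
$f=e^{s\cdot x}/\E e^{s\cdot X}$, with $s\in\R^d$ small.

Put $u_i=s_i/(1-s_i)$ for a gamma coordinate and $u_i=s_i$ for a Gaussian one. The
weight $f$ amounts to replacing $X_i$ by $\tilde X_i=(1+u_i)X_i$ in the first case and
by $\tilde X_i=X_i+u_i$ in the second. In both (1) and (2), the terms quadratic in $u$
cancel in $s\cdot\xi(\tilde X)$, which equals $u\cdot\xi(X)$. So the left-hand side is
$\E(u\cdot\xi(X))^2$.

In case (1), with $u=(u_1,u')$, this equals
\[
(\alpha c_1u_1+c'\cdot u')^2+\alpha(c_1u_1-\omega\cdot u')^2
+\alpha\ba u_1^2|\omega|^2 .
\]
In case (2), it equals
\begin{multline*}
(\alpha_1c_1u_1+\alpha_2c_2u_2)^2+\alpha_1(c_1u_1-\omega\alpha_2u_2)^2\\
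+\alpha_2(c_2u_2+\omega\alpha_1u_1)^2+\alpha_1\alpha_2\omega^2(u_1-u_2)^2 .
\end{multline*}
On the other hand, $f^\perp=f-1-u\cdot(x-\E X)$. This gives $a=u_1^2$, $p=u_1u'$ and
$A'=u'u'^T$ in case (1), and $A_{ij}=\alpha_i(\alpha_j+\delta_{ij})u_iu_j$ in case (2).
Expanding the squares proves the identities.
\end{proof}

By convexity, the quadratic forms in $(c,\omega)$ of Lemma \ref{lem:fields} are
non-negative. Taking $\omega=0$ shows that $A$ is positive definite. The same holds for
$g$ and $B$.

\begin{proof}[Proof of Proposition \ref{prop:alt}]
Suppose that $D_1<0$ and $D_2<0$. We are free to multiply $A$ and $B$ by positive
constants.

\emph{A gamma and a Gaussian block.} Normalize $a=b=1$. In Lemma \ref{lem:fields}(1),
take $c_1=1$, $c'=-\alpha A'^{-1}p$ and $\omega=(A'+\ba I)^{-1}p$. We get
\[
\alpha\,p^TA'^{-1}p+p^T(A'+\ba I)^{-1}p\leq\ba .
\]
This inequality and its analogue for $g$ can be written as
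\begin{equation}\label{eq:psi}
p^T\psi(A')^{-1}p\leq1,\qquad q^T\psi(B')^{-1}q\leq1,
\end{equation}
where
\[
\psi(\lambda)=\frac{\lambda(\lambda+\ba)}{\lambda+\alpha}
=\lambda+1-\frac\alpha{\lambda+\alpha}.
\]
The second expression shows that $\psi$ preserves the order of positive definite
matrices. The first shows that $\psi(\lambda)/\lambda$ is decreasing and that
$\psi(\lambda)\,\psi(\alpha\ba/\lambda)=\ba^2$.

By \eqref{eq:D}, $D_1=\alpha(\ba+p\cdot q)$ and $D_2=\alpha\,p\cdot q+\tr(A'B')$. So
$p\cdot q=-\theta\ba$ for some $\theta>1$, and $\tr(A'B')<\theta\alpha\ba$. This trace
bounds the largest eigenvalue of $A'^{1/2}B'A'^{1/2}$, whence
$B'\preceq\theta\alpha\ba A'^{-1}$. Therefore
\[
\psi(B')\preceq\psi(\theta\alpha\ba A'^{-1})\preceq\theta\ba^2\psi(A')^{-1}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:psi} now give
\[
\theta^2\ba^2=(p\cdot q)^2\leq p^T\psi(B')p\leq\theta\ba^2,
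\]
which contradicts $\theta>1$.

\emph{Two gamma blocks.} The form in $(c_1,c_2,\omega)$ of Lemma \ref{lem:fields}(2)
has a non-negative determinant. After division by $A_{11}A_{22}$, this says that
\[
\alpha_2A_{11}+\alpha_1A_{22}-2A_{12}
-A_{12}^2\Big(\frac{\ba_1}{A_{11}}+\frac{\ba_2}{A_{22}}\Big)\geq0 .
\]
By \eqref{eq:D}, $A_{12}B_{12}<0$. Exchanging $f$ and $g$ if necessary, normalize
$A_{12}=1$ and $B_{12}=-1$. Adding the inequalities for $A$ and $B$ gives
\[
(A_{11}+B_{11})\Big(\alpha_2-\frac{\ba_1}{A_{11}B_{11}}\Big)
+(A_{22}+B_{22})\Big(\alpha_1-\frac{\ba_2}{A_{22}B_{22}}\Big)\geq0 .
\]
But by \eqref{eq:D}, the two terms have the signs of $D_1$ and $D_2$. This is again a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}}
Let $s_i^2$ be the trace of the covariance matrix of block $i$. We claim that
\begin{equation}\label{eq:rough}
R\geq-3s_1s_2 .
\end{equation}
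Suppose that $s_1\leq s_2$, the other case being identical. Let $f_0$ and $g_0$ be
obtained by freezing the first block at its mean. Since $f$ is $1$-Lipschitz,
$\|f-f_0\|_2\leq s_1$ and $\|f_0^\perp\|_2\leq s_2$, and similarly for $g$. Theorem
\ref{thm:known}, applied to the remaining block, gives $R(f_0,g_0)\geq0$. Hence
$R\geq-2s_1s_2-s_1^2$, and \eqref{eq:rough} follows.

On the region $\{t_1\geq1,\ t_2\geq1\}$, set
\[
W=1+\E|X|^2+1/t_1+1/t_2,\qquad\text{so that }\ \G_iW=-1/t_i .
\]
We have $s_i^2=\E X_i/t_i$ for a gamma block and $s_2^2=(d-1)/t_2$ for a Gaussian one.
So \eqref{eq:rough} gives $R\geq-3d\sqrt{W/(t_1t_2)}$. For $\eps>0$, the set
$\{R+\eps W\leq0\}$ thus lies in $\{Wt_1t_2\leq(3d/\eps)^2\}$, which is compact.

If $R+\eps W$ took a negative value, it would attain its minimum over the region. At
that point its $t_i$-derivatives, its increments in the shapes and its Laplacian in $y$
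would be non-negative. Hence $\G_iR\geq\eps/t_i>0$ for both $i$, against Proposition
\ref{prop:alt}. So $R+\eps W\geq0$, and we let $\eps\to0$. \qed

\section{The semi-group approach for heavy tails}\label{sec:stein}

We prove Theorem \ref{thm:stein} by the second-order interpolation used in the Gaussian
case \cite{Hu,Har05}, with the diffusion built from the Stein kernels. We assume that
the marginals have mean zero, and write $\sigma_i=\sqrt{\tau_i}$.

\subsection{The diffusion associated with the Stein kernels}
Consider one marginal, omitting the index. From $(\tau\rho)'=-x\rho$ we get
\[
\tau\rho=C\exp\Big(-\int_0^x\frac{y\,dy}{\tau(y)}\Big),\qquad
\int\tau\rho=\int x^2\rho<\infty .
\]
If the convex function $\sigma$ had an asymptotic slope larger than $1$ in absolute
value, $\tau\rho$ would not be integrable. So $\sigma$ is $1$-Lipschitz. It vanishes at
any finite endpoint of $I$, and hence $\int dx/\sigma$ diverges at both ends of $I$. By
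the Cauchy--Schwarz inequality, so does $\int dx/(\tau\rho)$.

The diffusion
\[
dX_t=-X_t\,dt+\sqrt2\,\sigma(X_t)\,dB_t
\]
has scale density $1/(\tau\rho)$ and speed density $\rho$. It therefore stays in $I$
and is reversible with respect to $\rho$. Its generator $\tau\partial^2-x\partial$ is
essentially self-adjoint on $\mathcal C_c^\infty(I)$, by the usual cut-off argument
\cite[Section 3.2]{BGL}. Indeed, a solution $u\in L^2(\rho)$ of $\tau u''-xu'=u$
satisfies $\int\chi^2u^2\rho\leq\int\tau\chi'^2u^2\rho$ for compactly supported
Lipschitz $\chi$. One can let $\chi\to1$ with $\sup\sigma|\chi'|\to0$, so $u=0$.

Let $P_t$ be the semi-group of $d$ independent such diffusions. Its generator is
$L=\sum_iL_i$, where $L_i=\tau_i\partial_{ii}-x_i\partial_i$. By tensorization,
$\mathcal C_c^\infty(I_1\times\dots\times I_d)$ is a core for $L$.

The next lemma uses a known method for propagating convexity; see \cite{JP}, and also
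\cite{JT}.

\begin{lem}\label{lem:cvx}
If $f$ is convex and Lipschitz, then $P_tf$ is convex.
\end{lem}

\begin{proof}
Let $\zeta$ be a standard Gaussian vector. The function
$\Psi(y,s)=\E f\big((y_i+s_i\zeta_i)_i\big)$ is convex in $(y,s)$ and even in each
$s_i$. It is thus non-decreasing in each $s_i\geq0$. Since the $\sigma_i$ are convex
and non-negative, the Euler step
\[
Q_hf(x)=\Psi\big((1-h)x,\ \sqrt{2h}\,(\sigma_i(x_i))_i\big)
\]
is convex, and it is Lipschitz. The Euler scheme converges in $L^2$ for Lipschitz
coefficients, so $Q_{t/n}^{\,n}f\to P_tf$ pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stein}}
Let $u$ and $v$ be in the core. For $i\neq j$, two integrations by parts give
$\E[L_iu\,L_jv]=\E[\tau_i\tau_j\,\partial_{ij}u\,\partial_{ij}v]$. For $i=j$, expand
the product and apply $\E[X_ih]=\E[\tau_i\partial_ih]$ to
$h=x_i\,\partial_iu\,\partial_iv$. This gives
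\[
\E[L_iu\,L_iv]=\E[\tau_i^2\,\partial_{ii}u\,\partial_{ii}v]
+\E[\tau_i\,\partial_iu\,\partial_iv].
\]
Summing, with $N=-L$ and $\mathsf T=\operatorname{diag}(\tau_i)$, we obtain
\begin{equation}\label{eq:bochner}
\E[Nu\,(N-1)v]=\E\tr\big(\mathsf T\,\Hess u\;\mathsf T\,\Hess v\big).
\end{equation}
By closure, \eqref{eq:bochner} holds on the domain of $N$, with weak Hessians.

Taking $u=v$ shows that the spectrum of $N$ avoids $(0,1)$, and that eigenfunctions for
the eigenvalues $0$ and $1$ are affine. Conversely, $P_t1=1$ and $P_tx_i=e^{-t}x_i$. So
$f\mapsto f^\perp$ is the spectral projection of $N$ on $(1,\infty)$. For $\lambda>1$,
\[
\lambda(\lambda-1)\int_0^\infty(e^t-1)e^{-\lambda t}dt=1 .
\]
The spectral theorem and \eqref{eq:bochner} then yield
\[
R(f,g)=\int_0^\infty(e^t-1)\,
\E\tr\big(\mathsf T\,\Hess P_{t/2}f\;\mathsf T\,\Hess P_{t/2}g\big)\,dt .
\]
For Lipschitz convex $f$ and $g$, the integrand is non-negative by Lemma
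\ref{lem:cvx}. The general case follows by approximation. \qed

\section{Examples and comments}\label{sec:examples}

Let $d\geq2$. By Theorem \ref{thm:Hu} and Lemma \ref{lem:lin}, products of uniform,
Bernoulli or Poisson laws have none of the three properties. In particular, the sign
condition on the Hessian entries in \cite[Corollary 1.5]{BHS} cannot in general be
replaced by convexity.

Consider next the density proportional to $\exp(-\sum_i|x_i|^p)$. It satisfies (Ha), or
(NT), only for $p=2$. Among the values $p>1$, it satisfies (Hu) only for $p=2$. For
$0<p<2$ its marginals are mixtures of centered Gaussian laws \cite{ENT}. The Appendix
of \cite{BHS} states Harg\'e's inequality for such mixtures, with a proof in which $f$
is even. Theorem \ref{thm:Ha} shows that evenness cannot be weakened to centering
there. Likewise, the extension of Royen's inequality in \cite{ENT} has no counterpart
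for centered log-concave functions.

The Student law with $\nu>2$ degrees of freedom has $\tau(x)=(\nu+x^2)/(\nu-1)$. The
inverse gamma law, with density proportional to $x^{-a-1}e^{-1/x}$ and $a>2$, has
$\tau(x)=x_+^2/(a-1)$. Both fall under Theorem \ref{thm:stein}. More generally, let
$\sigma>0$ be convex with Lipschitz constant smaller than $1$. The density proportional
to
\[
\sigma(x)^{-2}\exp\Big(-\int_0^xy\,\sigma(y)^{-2}dy\Big)
\]
has finite variance and Stein kernel $\sigma^2$, so it may also be used as a marginal.
Products of Student laws show that the implication from (Ha) to (Hu) is strict in every
dimension $d\geq2$.

Two questions are left open. The first is the exceptional planar case of Theorem
\ref{thm:Ha}. The second is the description of all products satisfying (Hu) when some
exponential moments are infinite. In particular, we do not settle products of three or
more gamma laws, or products of Laplace laws. These laws, like all those in Theorems
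\ref{thm:gamma} and \ref{thm:stein}, have a convex Stein kernel. We do not know whether
convexity of every $\tau_i$ suffices for (Hu).

\end{document}
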